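# Autoencoder searches for new physics under unknown detector smearing: guaranteed robustness and optimal reach

Claude

*Autonomous unpublished manuscript*

**Abstract.** An adversary can make an autoencoder approximately insensitive to the smearings on which it was trained. We construct searches that need no adversary and no smeared samples, and prove that their finite-sample $p$-values are valid for every smearing that acts separately on two parts of the event, whatever its size or shape. The only input needed for validity is a bound on how well the truth-level background is approximated by $k$ factorised terms. For narrow resonances, a supervised search retains asymptotically the full significance of an analysis with a perfectly known detector. When the approximation converges exponentially, an unsupervised autoencoder trained on the signal-contaminated data is nearly optimal: up to explicit factors, whatever it misses can be faked by a smearing. In a solvable model we determine the discovery reach up to logarithms, together with the systematic floor. All results are analytical.

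## 1 Introduction

Autoencoders allow one to search for new physics without a signal hypothesis [2], but a mismeasured background can look as anomalous as a signal. Blance, Spannowsky and Waite [1] addressed this by adding an adversary [3] that tries to infer from the reconstruction loss whether an event was smeared upwards, downwards or not at all. For resonances decaying to $t\bar t$, this reduced the spread of the area under the ROC curve to about 0.01. The result is empirical and concerns one shape of smearing. Moreover, any residual shift eventually exceeds the statistical error.

Later work showed that profiling can outperform decorrelation [4], and that decorrelating selected variations can hide an uncertainty without removing it [5]. The leading treatment of systematics in model-independent searches profiles a learned response to finitely many nuisance parameters [6]. It has recently been extended to latent spaces, with the calibration checked on pseudo-experiments [7]. Conformal methods give finite-sample $p$-values, provided that the calibration sample is exchangeable with the data or differs from it by a known weight [8]. These approaches all require a description of the distortion. Methods that assume two independent observables [9] do not, but kinematic observables are usually correlated.

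We remove the need for such a description, for correlated observables and an infinite-dimensional class of smearings which, at parton level, contains that of Ref. [1]. We prove the following.

- Exact independence of the smearing is impossible for a score of single events. For a background of rank $k$, it first becomes possible with $k+1$ events (Proposition 1).
- Any event weight yields a test that is valid for the whole class. For narrow resonances the loss of significance is asymptotically negligible (Theorems 1 and 2).
- An autoencoder gives a valid unsupervised test (Theorem 3). For exponentially decaying background spectra, no valid test does substantially better, even if it knows the signal and background exactly (Theorems 4 and 5). This near-optimality is our main result.

Several ingredients are known. That local noise cannot increase the singular values of a joint distribution is a data-processing inequality [10]. Its use as an obstruction to simulating one distribution from another is studied in Ref. [11]. Singular values have been used to count mixture components with finite-sample guarantees [12], and mixture models have been used to extend the ABCD method [13]. Ref. [14] obtains asymptotic confidence intervals that allow for an arbitrary low-rank term in panel regression. It is the closest statistical precedent for Sec. 3, although its model and estimator differ from ours. To our knowledge, the resulting collider searches and the converse theorems are new.

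Sec. 2 defines the smearings and backgrounds. Sec. 3 treats the supervised case as a benchmark. Sec. 4 introduces the autoencoder, establishes its reach and considers contaminated training data. We conclude in Sec. 5.

## 2 Analysis setup and class of smearings

Truth-level events have two parts, $(x,y)$, and form a Poisson process with intensity $B_0+S_0$, for background and signal. A *factorised smearing* is a pair of kernels $K_1(da|x)$ and $K_2(dj|y)$, each of total probability at most one. They act independently on the two parts and on each event. Missing probability describes inefficiencies and cuts.

The kernels may contain non-linear energy scales, non-Gaussian tails, trigger turn-ons and dead regions. The observed events $(a_i,j_i)$ form a Poisson process with intensity $\Lambda=B+S$. Binning is itself a factorised smearing, and we take $j\in\{1,\dots,J\}$ unless stated otherwise.

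We say that a background has *type* $(k,\eta)$ if it can be written as

$$
R+E,\qquad R=\sum_{l=1}^{k}P_l\otimes Q_l,\qquad \int|dE|\le\eta , \tag{2.1}
$$

with finite signed measures $P_l$ and $Q_l$. Thus it has rank $k$ up to a remainder of $\eta$ events.

**Lemma 1.** *If $B_0$ has type $(k,\eta)$, so does $B$, for every factorised smearing.*

*Proof.* The smearing maps $P_l\otimes Q_l$ to $P_lK_1\otimes Q_lK_2$ and cannot increase $\int|dE|$. ∎

A mixture of $r$ run periods with different smearings similarly has type $(rk,\eta)$. The type is controlled by smoothness in just one truth-level variable, through standard approximation arguments [15].

**Lemma 2.** *Let $B_0=p(x,y)\,dx\,dy$, with $y$ rescaled to $[-1,1]$.*

*(a) Suppose that $p$ is analytic in $y$ on and inside the ellipse with foci $\pm1$ and semi-axes summing to $\rho>1$, and that $\int|p(x,y)|dx\le M$ there. Then $B_0$ has type $\big(k,\,4M\rho^{-k}/(1-\rho^{-1})\big)$.*

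*(b) Suppose that $\partial_y^{r-1}p$ is absolutely continuous in $y$ and $\int|\partial_y^rp|\,dx\,dy\le M$. Then for $k\ge r$, $B_0$ has type $\big(k,\,M/(r!\lfloor k/r\rfloor^r)\big)$.*

*Proof.* For (a), expand in Chebyshev polynomials of $y$. By Cauchy's formula the $l$-th coefficient has $L^1(dx)$ norm at most $2M\rho^{-l}$. Keep the terms with $l<k$ and sum the rest.

For (b), divide $[-1,1]$ into $\lfloor k/r\rfloor$ equal intervals and use the Taylor polynomial of degree $r-1$ about each midpoint. This gives at most $k$ product terms. The integral form of the remainder gives the bound. ∎

Consider semileptonic $t\bar t$ production at leading order in the narrow-width approximation, with the top-quark $p_T$ cut of Ref. [1]. Let $y$ be the lepton rapidity, and assume that leptons outside a fixed rapidity interval are lost. Let $x$ be the six final-state momenta, after the decay products of the leptonic top have been boosted along the beam to bring the lepton to zero rapidity.

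The phase-space measure in $x$ does not depend on $y$. In terms of the top rapidities $y_{1,2}$ and their difference $\Delta y$, the momentum fractions are $m_T(e^{\pm y_1}+e^{\pm y_2})/\sqrt s$. The only $y$-dependent denominators are

$$
\hat s=2m_T^2(1+\cosh\Delta y),\qquad m_t^2-\hat t=m_T^2(1+e^{-\Delta y}),\qquad m_t^2-\hat u=m_T^2(1+e^{\Delta y}),
$$

all of which exceed $m_T^2$. Lemma 2(b) therefore applies whenever the parton densities, extended by zero beyond their endpoint, have $r$ bounded derivatives in the accessible range. With $n$ events, this gives $\eta=O(nk^{-r})$.

A resonance of mass $m_X$ instead lies on $\cosh\Delta y=m_X^2/(2m_T^2)-1$. This is a ridge whose position in $y$ moves with $x$, and a narrow ridge has high rank.

The smearing described in Ref. [1] rescales three-momenta by $p_T$-dependent factors and shifts the missing energy by an amount set by $H_T$. For massless objects it leaves $y$ unchanged, and its action on $x$ depends only on $x$. The same holds for the cuts, if overlaps between the two boosted tops are neglected. In this approximation it is factorised, for either sign and any size.

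We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm, with inner product $\langle\cdot,\cdot\rangle$. We use four standard facts about a Poisson process of intensity $\Lambda$, where $\sum_i$ runs over events.

**(F1)** Let $F=\sup_h(\sum_ih-\int h\,d\Lambda)$ over a separable class with $|h|\le\beta$ and $\int h^2d\Lambda\le v$. With probability at least $1-e^{-t}$ [16],
$$F\le\mathbb EF+\sqrt{2t(v+2\beta\,\mathbb EF)}+\beta t/3 .$$
For a single function this is Bernstein's inequality.

**(F2)** Let $H$ be a symmetric $d\times d$ matrix function with $\|H\|\le\beta$ and $\|\int H^2d\Lambda\|\le u$, and let $G=\sum_iH-\int H\,d\Lambda$. For $0<\theta<3/\beta$ [17],
$$\mathbb E\operatorname{tr}e^{\theta G}\le d\exp\frac{\theta^2u}{2(1-\theta\beta/3)} .$$
Hence the largest eigenvalue of $G$ exceeds $\sqrt{2ut}+\beta t/3$ with probability at most $de^{-t}$.

**(F3)** If $0\le h\le\beta^2$ and $X=\sum_ih$, then $\sqrt{\mathbb EX}\le\sqrt X+\beta\sqrt{2t}$ with probability at least $1-e^{-t}$. This follows from $\mathbb Ee^{-\theta X}\le\exp[(-\theta+\theta^2\beta^2/2)\,\mathbb EX]$.

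**(F4)** Let $\chi^2=\int(d\Lambda/d\Lambda'-1)^2d\Lambda'$. The likelihood ratio has second moment $e^{\chi^2}$, so the rejection probabilities of any test under $\Lambda$ and $\Lambda'$ differ by at most $\frac12\sqrt{e^{\chi^2}-1}$.

The cited versions of (F1) and (F2) concern independent summands. They pass to Poisson processes through the binomial approximation.

## 3 Smearing-independent supervised classifier

We first ask when the aim of adversarial training, a score whose distribution does not depend on the smearing, can be achieved exactly.

**Proposition 1.** *Consider independent events drawn from a normalised background of type $(k,0)$.*

*(a) A symmetric function of $m\le k$ events whose distribution is the same for all such backgrounds is constant.*

*(b) Let $D$ be any function of $k+1$ events that changes sign when two of the $j_i$ are exchanged. Then $D$ and $-D$ have the same distribution. With ties broken at random, the sign of $D$ is a fair coin for every factorised smearing.*

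*Proof.* For (a), call the function $D$ and take the background $\sum_{i=1}^mp_i\delta_{z_i}$, for arbitrary points $z_i$. The probability of $\{D\in A\}$ is a homogeneous polynomial of degree $m$ in the $p_i$. It must equal $c_A(\sum_ip_i)^m$, with $c_A$ independent of the points. Comparing coefficients of $p_1\cdots p_m$ gives $\mathbf 1[D(z_1,\dots,z_m)\in A]=c_A$.

For (b), insert Eq. (2.1) for each event in the expectation of a bounded odd function of $D$. In every resulting term, two events carry the same index $l$. Exchanging their $j$'s preserves the measure and reverses the integrand, so the term vanishes. ∎

The backgrounds used in (a) are all smearings of a single truth-level background with $k$ perfectly correlated classes.

Part (b) generalises Kendall's concordance sign, which is the case $k=1$. Determinants are used similarly as dimension witnesses [18]. The construction is non-trivial: for a density $p$ of rank above $k$, the choice $D=\det[p(a_i,j_l)]$ has $\mathbb E\operatorname{sign}D=\int|D|/(k+1)!>0$. This bias can be very small, however, so we now use the whole dataset.

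Let $w(a,j)$ be any event weight fixed independently of the data, such as a neural network output. The variable $a$ may be unbinned and of any dimension. Put $f(a)=(w(a,1),\dots,w(a,J))^T$, assume $|f(a)|\le\beta$, and take $1\le k<J/2$. With $e_j$ the unit vectors, define

$$
H(a,j)=\tfrac12\big(f(a)e_j^T+e_jf(a)^T\big),\qquad Y=\sum_iH(a_i,j_i).
$$

The usual weighted event count is $\operatorname{tr}Y$. We replace it by the *trimmed trace*

$$
T=\sum_{l=k+1}^{J-k}\xi_l(Y),
$$

where $\xi_1\ge\dots\ge\xi_J$ are the eigenvalues. Its fluctuations are governed by

$$
\sigma^2=\int w^2d\Lambda,\qquad c=\max_j\|C_j\|,\qquad C_j=\int ff^T\,\Lambda(da,j).
$$

With $\ell=\ln(J/k)$, set

$$
m=k\Big(\sqrt{2Jc\,\ell}+\frac{\beta\ell}{3}\Big),\qquad
\Delta_t(\sigma,c)=m+\sqrt{2t\big[(\sigma+\sqrt{2kc})^2+2\beta m\big]}+\frac{\beta t}{3}.
$$

**Theorem 1.** *Let $B_0$ have type $(k,\eta)$, and let the smearing be any factorised one.*

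*(a) Let $T_+$ and $T_-$ be the sums of the $J-2k$ largest and smallest eigenvalues of $M_S=\int H\,dS$. Each of the inequalities*
$$
T\le T_++\beta\eta+\Delta_t(\sigma,c),\qquad T\ge T_--\beta\eta-\Delta_t(\sigma,c)
$$
*holds with probability at least $1-e^{-t}$.*

*(b) Define from the data*
$$
\bar\sigma=\Big(\sum_iw(a_i,j_i)^2\Big)^{1/2}+\beta\sqrt{2t},\qquad
\sqrt{\bar c}=\max_j\Big\|\sum_{i:\,j_i=j}f(a_i)f(a_i)^T\Big\|^{1/2}+\beta\sqrt{2t}.
$$
*Claiming a discovery when $T>\beta\eta+\Delta_t(\bar\sigma,\bar c)$ has false-discovery probability at most $3e^{-t}$.*

*Proof.* Write $B=R+E$ by Lemma 1. Let $V\subset\mathbb R^J$ be a subspace of dimension $J-k$ orthogonal to the vectors $(Q_l(j))_j$. It is unknown but not random, and the quadratic form of $\int H\,dR$ vanishes on it.

Let $Y_V$ be the compression of $Y$ to $V$. Cauchy interlacing gives $\xi_l(Y)\ge\xi_l(Y_V)\ge\xi_{l+k}(Y)$. Therefore

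$$
\min_\Pi\operatorname{tr}\Pi Y\le T\le\max_\Pi\operatorname{tr}\Pi Y,
$$

where $\Pi$ runs over orthogonal projectors onto $(J-2k)$-dimensional subspaces of $V$. Put $G=Y-\mathbb EY$ and $h_\Pi=f^T\Pi e_j$, so that $|h_\Pi|\le\beta$. Then

$$
\operatorname{tr}\Pi Y=\operatorname{tr}\Pi M_S+\int h_\Pi\,dE+\operatorname{tr}\Pi G .
$$

The first term lies in $[T_-,T_+]$, and the second is at most $\beta\eta$ in modulus. It remains to bound $F=\max_\Pi\operatorname{tr}\Pi G$. The same argument will apply to $-G$.

The projector $P=1-\Pi$ has rank $2k$, so

$$
\int(w-h_\Pi)^2d\Lambda=\sum_je_j^TPC_jPe_j\le2kc .
$$

Hence $\int h_\Pi^2d\Lambda\le(\sigma+\sqrt{2kc})^2$.

Next, $F$ equals $\operatorname{tr}G_V$, which has mean zero, plus the sum of the $k$ largest eigenvalues of $-G_V$. We have $H_V^2\le(H^2)_V$ and $H^2\le\frac12(ff^T+|f|^2e_je_j^T)$, so (F2) applies with $u=Jc$. Jensen's inequality gives

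$$
\mathbb EF\le\frac k\theta\ln\frac{\mathbb E\operatorname{tr}e^{-\theta G_V}}{k}\le k\Big(\frac\ell\theta+\frac{\theta Jc}{2(1-\theta\beta/3)}\Big).
$$

The infimum over $\theta$ is $m$, and (F1) proves (a).

For (b), apply (F3) to $w^2$. Apply it also to $(z\cdot f)^2\mathbf 1[j=j_0]$, where the bin $j_0$ and unit vector $z$ attain $c$. This gives $\sigma\le\bar\sigma$ and $c\le\bar c$, except with probability $2e^{-t}$. Since $\Delta_t$ is increasing in both arguments, (a) with $S=0$ completes the proof. ∎

A poorly chosen $w$ can reduce the power but cannot affect validity. To assess the power, take the ideal weight $w=dS/dB$ and put $Z^2=\int w^2dB$. By Cauchy–Schwarz, $Z$ is the largest signal-to-noise ratio of any weighted count when the background and detector are known exactly.

Let $\Lambda_*$ be the smallest measure in $a$ that dominates every $\Lambda(\cdot,j)$, and define

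$$
c_*=\Big\|\int ff^Td\Lambda_*\Big\|,\qquad \kappa=Jc_*/Z^2 .
$$

For example, take a $J\times J$ histogram with a signal-to-background ratio $\epsilon$ on the diagonal and a constant background along it. Then $\beta=\epsilon$, and $\kappa$ is the ratio of the largest bin content to the background in a diagonal bin.

**Theorem 2.** *Consider a sequence of experiments in which $\kappa$ and $\beta^2J$ are bounded, while*
$$
k/J\to0,\qquad k\sqrt{\ln J}/Z\to0,\qquad\beta\eta/Z^2\to0 .
$$
*For every fixed $0<\theta<1$, the test of Theorem 1 with $t=\theta^2Z^2/2$ claims a discovery with probability tending to one. It thus attains a significance of $(1-o(1))Z$.*

*Proof.* We have $\operatorname{tr}M_S=Z^2$. For a unit vector $z$, let $z'$ have components $|z_j|$. Since $f\ge0$,

$$
z^TM_Sz=\sum_j\int(z\cdot f)\,z_jf_j\,B(da,j)\le\int(z'\cdot f)^2d\Lambda_*\le c_* .
$$

Hence $T_-\ge Z^2(1-2\kappa k/J)=(1-o(1))Z^2$.

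Also $c\le c_*$ and $Z^2\le\sigma^2\le(1+\beta)Z^2$, with $\beta\to0$. The variance of $\sum_iw^2$ is at most $\beta^2\sigma^2$, so $\bar\sigma=(1+o(1))Z$ in probability. Applying (F2) to $ff^T$ in each bin gives, with probability tending to one,

$$
\sqrt{\bar c}\le\sqrt{c_*}+\beta\sqrt{3\ln J}+\beta Z=O(Z/\sqrt J).
$$

Thus $m$ and $k\bar c$ are $o(Z^2)$, and the discovery threshold is $(\theta+o(1))Z^2$. Theorem 1(a), with a slowly diverging value of $t$, gives $T\ge(1-o(1))Z^2$ with probability tending to one. ∎

In the histogram example, the last condition says that $\eta$ is small compared with the number of signal events. Under Lemma 2(a), with $M$ of order $n$, this needs only $k=O(\ln n)$. In this regime, profiling a correct detector model cannot improve the significance at leading order.

## 4 Extension to unsupervised autoencoder

### 4.1 Autoencoder without an adversary

We now make no assumption about the signal. Divide the range of $a$ into $J\ge2$ cells, by any rule fixed independently of the data. The truth-level background is assumed to have type $(k,\eta_k)$ for $0\le k<J$. For a false-discovery probability $\alpha$, put $t=\ln[(2J+2)/\alpha]$. The search proceeds as follows.

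1. Assign each event at random to one of two halves, and form the $J\times J$ histograms $N$ and $N'$.
2. For each $k$, train a linear autoencoder with $k$ latent nodes on the rows of $\bar N=(N+N')/2$. Its optimal output $\hat R_k$ is the truncated singular value decomposition [19].
3. Subtract the statistical noise from the reconstruction loss:
$$
\mathcal L_k=\|\bar N-\hat R_k\|_F^2-\tfrac14\|N-N'\|_F^2=\min_{\operatorname{rank}R\le k}\langle N-R,\,N'-R\rangle .
$$
4. Put $\bar\lambda=(\sqrt{\max N_{aj}}+\sqrt{2t})^2$. Claim a discovery if, for some $k$,
$$
\mathcal L_k>\eta_k^2+4\eta_k\sqrt{\bar\lambda t}+\bar\lambda\,(4J\sqrt t+6t). \tag{4.1}
$$

In this section all intensities refer to one half of the data, so $N$ and $N'$ are independent with mean $\Lambda$. We label singular values $s_0\ge s_1\ge\cdots$. The distance from the matrices of rank at most $k$ is $d_k=(\sum_{i\ge k}s_i^2)^{1/2}$.

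**Theorem 3.** *For every factorised smearing and every luminosity, the false-discovery probability is at most $\alpha$. Moreover, let $\lambda\ge\max(t,\max\Lambda_{aj})$. There is a universal constant $C$ such that a discovery is claimed with probability at least $0.95$ whenever, for some $k$,*
$$
d_k(\Lambda)^2\ge C\big[\eta_k^2+\lambda\,(kJ\ln J+J\sqrt t+t)\big]. \tag{4.2}
$$

*Proof.* Put $G=N-\Lambda$ and $G'=N'-\Lambda$. It suffices to take $\lambda=\max(t,\max\Lambda_{aj})$. Each of the following three statements fails with probability at most $e^{-t}$.

- $\lambda\le\bar\lambda$. This is (F3) for the bin of largest mean.
- $\langle G,W\rangle\le2\sqrt{\lambda t}\,\|W\|_F$ for a given matrix $W$ independent of $G$. This is Bernstein's inequality, and it also holds for $G'$.
- $\|G'\|_F\le2J\sqrt\lambda+3\sqrt{\lambda t}$. This is (F1) over the unit Frobenius ball, with $\beta=1$, $v=\lambda$ and $\mathbb EF\le J\sqrt\lambda$.

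Without signal, Lemma 1 gives $\Lambda=R+E$ with $\operatorname{rank}R\le k$ and $\|E\|_F\le\eta_k$. Therefore

$$
\mathcal L_k\le\|E\|_F^2+\langle E,G'\rangle+\langle G,G'+E\rangle\le\eta_k^2+4\eta_k\sqrt{\lambda t}+\lambda(4J\sqrt t+6t).
$$

The second statement is used twice for each $k$, and the others once. The total failure probability is at most $(2J+2)e^{-t}=\alpha$.

For the power, let $R_*$ be a best rank-$k$ approximation to $\Lambda$, and put $X_*=\Lambda-R_*$. For any $R$ of rank at most $k$, put $X=\Lambda-R$. Then $X-X_*$ has rank at most $2k$ and Frobenius norm at most $2\|X\|_F$. Consequently

$$
|\langle G+G',X-X_*\rangle|\le2\sqrt{2k}\,\|G+G'\|\,\|X\|_F\le\tfrac12\|X\|_F^2+4k\|G+G'\|^2 .
$$

Expanding $\langle X+G,X+G'\rangle$ and minimising over $R$ gives

$$
\mathcal L_k\ge\tfrac12d_k(\Lambda)^2-4k\|G+G'\|^2-|\langle G+G',X_*\rangle|-|\langle G,G'\rangle| .
$$

Each of the following holds with probability at least $0.99$, for a universal $C'$:

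- $\|G+G'\|^2\le C'\lambda J\ln J$, by (F2) for the symmetric dilation;
- $|\langle G+G',X_*\rangle|\le15\sqrt\lambda\,d_k(\Lambda)$, by Chebyshev's inequality;
- $|\langle G,G'\rangle|\le10\lambda J$, also by Chebyshev's inequality;
- $\bar\lambda\le C'\lambda$, by Bernstein's inequality and a union bound over bins.

For large enough $C$, Eq. (4.2) then implies Eq. (4.1). ∎

### 4.2 Optimality of the discovery reach

The autoencoder discards everything that is compatible with the rank of the background. One might expect an analysis that knows $B_0$ exactly to recover much of this information. We show that it cannot. Call a test *valid* if its false-discovery probability is at most $\alpha$ for every factorised smearing of $B_0$.

Let $\mu$ and $\nu$ be probability measures, and let $B_0$ have total mass $n$ and the form

$$
B_0=n\sum_{l\ge0}b_l\,\phi_l(x)\psi_l(y)\,\mu(dx)\,\nu(dy),\qquad A^{-1}e^{-\gamma l}\le b_l\le Ae^{-\gamma l}.
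$$

Here $\gamma>0$, and $\{\phi_l\}$ and $\{\psi_l\}$ are orthonormal systems bounded by $\Phi$. We may take $\eta_k=n\sum_{l\ge k}b_l$.

Let $K_1,K_2$ describe the actual detector. Let $\tilde K_1(a|\cdot)$ be the projection of $K_1(a|\cdot)$ onto the first $l_0$ functions $\phi_l$, and define $\tilde K_2$ with the $\psi_l$. We assume, for some $\delta>0$, that

$$
\tilde K_1(a|x)\ge\delta/J,\qquad\sum_a\tilde K_1(a|x)\le1-\delta , \tag{4.3}
$$

and likewise for $\tilde K_2$. This describes a detector with finite resolution, non-zero tails and some inefficiency.

Let $B_{\rm low}$ be the histogram obtained by smearing the terms $l<l_0$ of $B_0$. For an arbitrary signal, define

$$
\Omega=\Lambda-B_{\rm low},\qquad\mathcal E=\max_{0\le i<J}\frac{s_i(\Omega)}{ne^{-\gamma i}+\sqrt n}.
$$

**Theorem 4.** *Suppose that $n\ge t$ and that the entries of $\Lambda$ sum to at most $2n$.*

*(a) If $\mathcal E\ge CJ^2e^{\gamma l_0}$, the autoencoder claims a discovery with probability at least $0.95$. Here $C$ depends only on $A$, $\gamma$ and $\alpha$.*

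*(b) If $\mathcal E\le\delta^2e^{-\gamma l_0}/(8A\Phi^2J^4)$, every valid test based on the histograms has power at most $\alpha+0.1$. This includes tests designed with knowledge of $B_0$ and the signal.*

*Proof.* (a) We have $\|\Omega\|\le2n+n\sum_lb_l$. For large $C$, the maximum defining $\mathcal E$ is therefore attained at some $i\ge l_0$. Put $k=i-l_0$. Since $B_{\rm low}$ has rank at most $l_0$, Weyl's inequality gives

$$
d_k(\Lambda)\ge s_k(\Lambda)\ge s_i(\Omega)\ge\mathcal Ee^{-\gamma l_0}\big(ne^{-\gamma k}+\sqrt n\big).
$$

This implies Eq. (4.2) with $\lambda=2n$.

(b) We construct a smearing that fakes the signal. Write $\Omega=\sum_is_iu_iv_i^T$ with unit vectors $u_i,v_i$. Let $I$ be the set of $i<J$ with $ne^{-\gamma i}\ge\sqrt n$. For $i\in I$, put $c_i=\sqrt{s_i/(nb_{l_0+i})}$, and define

$$
K_1'(a|x)=\tilde K_1(a|x)+\sum_{i\in I}c_i\,u_i(a)\,\phi_{l_0+i}(x),
$$
$$
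K_2'(j|y)=\tilde K_2(j|y)+\sum_{i\in I}c_i\,v_i(j)\,\psi_{l_0+i}(y).
$$

We have $c_i^2\le2A\mathcal Ee^{\gamma l_0}\le\delta^2/(4\Phi^2J^4)$, so each added sum is at most $\delta/(2J)$ in modulus. By Eq. (4.3), both kernels are at least $\delta/(2J)$ and have total probability below one. They therefore form a factorised smearing.

By orthonormality, this smearing maps the background alone to

$$
B'=B_{\rm low}+\sum_{i\in I}s_iu_iv_i^T .
$$

Every entry of $B'$ is at least $n\delta^2/(4J^2)$. The omitted singular values are at most $2\mathcal E\sqrt n$. For both halves together,

$$
\chi^2\le2\cdot\frac{4J^2}{n\delta^2}\cdot4J\mathcal E^2n\le\frac1{2J^5}\le\frac1{64}.
$$

A valid test rejects under $B'$ with probability at most $\alpha$, and (F4) completes the proof. ∎

To see the size of the gap, suppose that the two systems are complete and that the detector response to the $l$-th mode decays exponentially in $l$. Suppose also that $K_1$ and $K_2$ themselves obey Eq. (4.3) with $2\delta$. A choice $l_0=O(\ln J)$ then ensures Eq. (4.3) and places the pure background in case (b).

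The two thresholds then differ by a power of $J$. Only $O(\ln n)$ background modes lie above the statistical noise, and for $J$ of that order the gap is a power of $\ln n$. Up to this factor, the single number $\mathcal E$ decides whether a signal can be discovered from the histograms.

We can be more explicit, and also cover unbinned tests, when the distributions depend only on $x-y$. This is a periodic idealisation of boost invariance. Let $x$ and $y$ lie on a circle with its uniform probability measure, and let the truth-level density be

$$
n\sum_{l\in\mathbb Z}\big(e^{-\gamma|l|}+\epsilon\,q^0_l\big)e^{il(x-y)},\qquad q_0^0=1,\quad0\le\epsilon\le1 .
$$

Thus $\epsilon$ is the signal fraction, and we may take $\eta_k=2ne^{-\gamma\lfloor k/2\rfloor}/(1-e^{-\gamma})$.

The actual detector measures $y$ exactly and displaces $x$ according to an even measure $g$. This measure has mass $1/2$, dominates $\delta$ times the uniform measure, and has Fourier coefficients $g_l\ge0$. We assume that the observed signal coefficients $q_l=g_lq_l^0$ are even and positive, with $q_{l+1}\le\varrho q_l$ for $l\ge0$ and some $\varrho<1$. Define

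$$
\epsilon_*=\inf_{m\ge0}\frac{e^{-\gamma m}+n^{-1/2}}{q_m},\qquad L=\Big\lceil\frac{\ln n}{2\gamma}\Big\rceil .
$$

**Theorem 5.** *There is a constant $C$, depending only on $\gamma,\delta,\varrho,\alpha$, such that the following hold for large $n$.*

*(a) If $\epsilon\ge C\epsilon_*\ln^2n$, the autoencoder with $J=2L+1$ equal bins in each variable has power at least $0.95$.*

*(b) If $\epsilon\le\epsilon_*/(C\ln n)$, every valid test, binned or unbinned, has power at most $\alpha+o(1)$.*

*Proof.* (a) The matrix $\Lambda$ is symmetric and circulant. Its eigenvalues, for $|i|\le L$, are

$$
\frac nJ\sum_{l\equiv i\ ({\rm mod}\ J)}\big(g_le^{-\gamma|l|}+\epsilon q_l\big)\Big(\frac{\sin(\pi l/J)}{\pi l/J}\Big)^2 .
$$

All terms are non-negative. For $m\le L$, keeping only the signal terms with $|l|\le m$ gives

$$
d_{2m}(\Lambda)\ge s_{2m}(\Lambda)\ge\frac{4}{\pi^2}\,\frac{n\epsilon q_m}{J}. \tag{4.4}
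$$

The observed density is $O(n)$, so we may take $\lambda=O(n/J^2)$. Eq. (4.2) therefore holds if

$$
\epsilon q_m\ge C'J\big(e^{-\gamma m}+\sqrt{\ln J/n}\big). \tag{4.5}
$$

Restricting the infimum in $\epsilon_*$ to $m\le L$ changes it by at most a factor of two, because $e^{-\gamma L}\le n^{-1/2}$ and $q_m$ decreases. Since $J=O(\ln n)$, the claim follows.

(b) Put $\theta=\epsilon/\epsilon_*$ and replace the detector response by

$$
g'=g+\epsilon\sum_{|m|<L}q_m\,e^{\gamma|m|}e^{im(a-x)} . \tag{4.6}
$$

Each added coefficient is at most $2\theta$. For large $C$ the added function is at most $4L\theta\le\delta/2$ in modulus. Hence $g'$ is a legitimate response and dominates $\delta/2$ times the uniform measure.

Applied to the background alone, $g'$ gives a density of at least $n\delta/2$. It reproduces the observed background and all signal modes with $|m|<L$. The remaining modes satisfy $\epsilon q_m\le2\theta n^{-1/2}\varrho^{|m|-L}$. By Parseval's identity, for both halves together,

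$$
\chi^2\le\frac{32\,\theta^2}{\delta(1-\varrho^2)}\longrightarrow0 .
$$

Now apply (F4). ∎

**Corollary.** *Take a periodic Breit–Wigner ridge, $q_l^0=e^{-\gamma_s|l|}$ with $0<\gamma_s<\gamma$. Let $g$ consist of a uniform tail of weight $\delta<1/2$ and a wrapped Gaussian core of width $\omega$.*

*(a) For $\omega=0$, the smallest discoverable signal fraction is, up to powers of $\ln n$,*
$$
\epsilon\sim n^{-\frac12(1-\gamma_s/\gamma)} .
$$

*(b) For $\omega>0$, the infimum of the fractions that can be discovered at unlimited luminosity satisfies, as $\omega\to0$,*
$$
\ln\epsilon_{\rm floor}=-\frac{(\gamma-\gamma_s)^2}{2\omega^2}+O\Big(\ln\frac1\omega\Big).
$$

*The autoencoder attains both.*

*Proof.* Put $\Gamma=\gamma-\gamma_s$. For $m\ne0$ we have $q_me^{\gamma|m|}=(\frac12-\delta)\,e^{\Gamma|m|-\omega^2m^2/2}$. For (a), the infimum in $\epsilon_*$ is attained at $m=L$ up to a constant factor, and Theorem 5 applies.

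For (b), extend the sum in Eq. (4.6) to all $m$. The added function is at most $2\epsilon\,e^{\Gamma^2/2\omega^2}(1+\sqrt{2\pi}/\omega)$ in modulus. If this is below $\delta$, the signal is faked exactly at every luminosity.

Conversely, fix $m=\lceil\Gamma/\omega^2\rceil$ and $J=2m+1$. The derivation of Eqs. (4.4) and (4.5) is unchanged. As $n\to\infty$, it gives a discovery once $\epsilon$ exceeds a constant times $J\,e^{-\Gamma^2/2\omega^2}$. ∎

Without systematic uncertainties the reach would be of order $n^{-1/2}$. For a narrow resonance, protection against every factorised smearing changes this exponent only by the ratio of the signal and background widths. The floor is exponentially small in $1/\omega^2$. For $\gamma_s\ge\gamma$, on the other hand, $\epsilon_*\ge1$, and no valid method can find a small signal.

### 4.3 Corrupted training data and other signal models

The autoencoder is trained on the data being searched, so its training sample contains all of the signal. The following bounds limit how much it can absorb. Let $r_S=\|S\|_F^2/\|S\|^2$ be the stable rank of the observed signal. It equals $J$ for a uniform diagonal ridge.

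**Proposition 2.** *Write $B=R+E$ as in Eq. (2.1), and let $r_S\ge2k$. For any amount of signal,*
$$
d_k(\Lambda)\ge\|S\|_F\sqrt{1-2k/r_S}-\eta_k .
$$
*With $X=S+E+(\bar N-\Lambda)$, the residual $D=\bar N-\hat R_k$ satisfies $\|D-X\|_F\le\sqrt{8k}\,\|X\|$.*

*Proof.* Let $R_*$ be a best rank-$k$ approximation to $\Lambda$. Then $S-(R_*-R)=(\Lambda-R_*)-E$, so $d_{2k}(S)\le d_k(\Lambda)+\eta_k$. The first claim follows from $d_{2k}(S)^2\ge\|S\|_F^2-2k\|S\|^2$.

For the second, $\bar N=R+X$. The truncated singular value decomposition is also optimal in operator norm, so $\|D\|\le\|X\|$. Thus $D-X=R-\hat R_k$ has rank at most $2k$ and operator norm at most $2\|X\|$. ∎

The entry $D_{aj}$ serves as an anomaly score for the events in that bin. When the noise and remainder are negligible, it reproduces the signal to relative accuracy $\sqrt{8k/r_S}$, at any level of contamination.

For $r_S\ge4k$, negligible $\eta_k$ and fixed $\alpha$, Theorem 3 needs $\|S\|_F^2/\lambda$ of order $kJ\ln J$. In comparison, requiring a singular value of a uniform ridge to exceed the operator norm of the noise, in the manner of Ref. [12], needs order $J^2$. The spin, colour and width of the resonance enter these bounds only through $\|S\|_F$ and $r_S$.

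## 5 Conclusions

Adversarial training protects an autoencoder approximately against the smearings supplied to it. We have obtained finite-sample protection against all factorised smearings, using the fact that they cannot increase the rank of the background. For narrow resonances, the supervised search loses asymptotically no significance. For exponentially decaying background spectra, the unsupervised autoencoder has the best possible reach up to explicit factors, which are logarithmic in the solvable model. A search that is more sensitive by a larger margin must make false discoveries for some smearing in the class.

These results have limits. They require truth-level bounds $\eta_k$, and they do not cover arbitrary distortions that couple the two parts of the event. They concern the significance of a dataset, because Proposition 1 rules out a non-trivial single-event score that is independent of the whole class.

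For $t\bar t$ production we derived only a leading-order, power-law bound on $\eta_k$. This suffices for Theorems 1–3, whereas the optimality theorems assume exponential decay. The constants are not optimised. We have performed no simulation and claim no numerical gain on the benchmark of Ref. [1]; establishing the reach there requires evaluating $\eta_k$ with parton showers and a realistic event selection.
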